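\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,indentfirst,etoolbox}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\AtEndEnvironment{example}{\null\hfill$\diamond$}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Quat}{Quat}
\DeclareMathOperator{\Bru}{Bru}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
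\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Word}{\mathbf{W}}
\newcommand{\Ideal}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Short proofs for the topology of \\ spaces of locally convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goulart and Saldanha showed that the space $\cL_n$ of locally convex curves in
$\Spin_{n+1}$ whose flags close up is homotopy equivalent to a CW complex with
one cell for each itinerary. They deduced that its components are simply
connected and that a large open subset $\cY_n\subset\cL_n$ is homotopy
equivalent to a disjoint union of copies of $\Omega\Spin_{n+1}$.

We give short proofs of these three theorems, and of the facts about strata on
which they rest. The strata are contracted by linear interpolation. The theorem
about $\cY_n$ is proved without the CW complex: once curvatures are allowed to
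vanish, one matrix identity creates all the loops that are needed.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Fix $n\ge2$ and let $\Pi:G=\Spin_{n+1}\to\SO_{n+1}$ be the double cover; in
matrix formulas we write $z$ for $\Pi(z)$. Put $E_{ij}=e_ie_j^\top$ and
$\fa_j=E_{j+1,j}-E_{j,j+1}$. A curve $\Gamma$ in $G$ is \emph{locally convex} if
\begin{equation}
\label{eq:convex}
\Gamma^{-1}\Gamma'=\kappa_1\fa_1+\cdots+\kappa_n\fa_n
\end{equation}
with positive \emph{curvatures} $\kappa=(\kappa_1,\dots,\kappa_n)$. Such curves
arise as Frenet frames of curves in $\Ss^n$ with positive Wronskian. Following
\cite{GS}, we take them in the Sobolev class $H^r$ for a large integer $r$; it
suffices that $r\ge4$ and $r>(n+1)^2/4$. Those which run from $z_0$ to $z_1$
with domain $[0,1]$ form the space $\cL_n(z_0;z_1)$. Let $\Quat_{n+1}\subset G$
be the preimage of the diagonal matrices and let
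$\cL_n=\bigsqcup_{q\in\Quat_{n+1}}\cL_n(1;q)$.

Permutations $\sigma\in S_{n+1}$ act on the right, $j\mapsto j^\sigma$. We write
$e$ for the identity, $a_j$ for the transposition $(j,j+1)$, $\eta$ for
$j\mapsto n+2-j$ and $\inv(\sigma)$ for the number of inversions. The set
$\Bru_\sigma\subset G$ consists of those $z$ with $\Pi(z)=U_0P_\sigma U_1$,
where $U_0,U_1$ are upper triangular and $e_j^\top P_\sigma=e_{j^\sigma}^\top$.
A curve $\Gamma$ has the \emph{letter} $\sigma\ne e$ at time $t$ if
$\Gamma(t)\in\Bru_{\eta\sigma}$. A curve in $\cL_n$ has the letter $\eta$ at
both ends. Its letters in $(0,1)$, read in order, form its \emph{itinerary}, an
element of the set $\Word_n$ of finite words in $S_{n+1}\smallsetminus\{e\}$.
The curve is \emph{convex} if this word is empty. For
$w=(\sigma_1,\dots,\sigma_\ell)$ let $\dim(w)=\sum_k(\inv(\sigma_k)-1)$, and let
the \emph{stratum} $\cL_n[w]$ be the set of curves with itinerary $w$. We call
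$\Ideal\subseteq\Word_n$ \emph{open} if
$\cL_n[\Ideal]=\bigcup_{w\in\Ideal}\cL_n[w]$ is open in $\cL_n$.

Our aim is to give simpler proofs of the three main theorems of Goulart and
Saldanha \cite{GS}. The first statement contains both their Theorem~1 and its
refinement, their Theorem~4. Their partial order $\sqsubseteq$ is recalled in
Section~\ref{sect:CW}.

\begin{theo}
\label{theo:CW}
There are a locally finite CW complex $\cD_n$, whose cells $c_w$ are indexed by
$w\in\Word_n$ and have dimension $\dim(w)$, and a homotopy equivalence
$i:\cD_n\to\cL_n$. For every open $\Ideal\subseteq\Word_n$ the cells $c_w$,
$w\in\Ideal$, form a subcomplex $\cD_n[\Ideal]$, and $i$ restricts to a homotopy
equivalence $\cD_n[\Ideal]\to\cL_n[\Ideal]$. Every lower set for $\sqsubseteq$
is open.
\end{theo}

\begin{theo}
\label{theo:pi1}
For all $z_0,z_1\in G$, the components of $\cL_n(z_0;z_1)$ are simply connected.
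\end{theo}

Call $\sigma$ \emph{parity alternating} if $j^\sigma$ and $(j+1)^\sigma$ have
opposite parities for $1\le j\le n$. Let $\cY_n\subset\cL_n$ consist of the
curves with some letter which is not parity alternating, and let
$\cY_n(1;q)=\cY_n\cap\cL_n(1;q)$. Let $\Omega(z)\simeq\Omega\Spin_{n+1}$ be the
space of continuous paths in $G$ from $1$ to $z$.

\begin{theo}
\label{theo:Y}
Let $q\in\Quat_{n+1}$. The non convex curves form one component of
$\cL_n(1;q)$, in which $\cY_n(1;q)$ is open and dense. The inclusion
$\cY_n(1;q)\to\Omega(q)$ is a homotopy equivalence.
\end{theo}

\begin{coro}
\label{coro:center}
For $q$ outside the center of $\Quat_{n+1}$, the inclusion
$\cL_n(1;q)\to\Omega(q)$ is a homotopy equivalence.
\end{coro}

The subject began with the count of connected components \cite{Little,ShSh}.
Saldanha and Shapiro \cite{SS} proved Corollary~\ref{coro:center} when $\Pi(q)$
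has trace $0$ or $\pm1$. The homotopy type of $\cL_n$ was found for $n=2$ by
Saldanha \cite{S}, and for $n=3$ by Alves, Goulart and Saldanha \cite{AGS}.

In \cite{GS}, Theorem~\ref{theo:CW} depends on the companion paper \cite{GS1},
where the strata are shown to be contractible through a study of accessibility.
We prove this directly. Up to symmetry, an arc in an open Bruhat cell is an
arbitrary $n$-tuple of positive functions, and such tuples can be interpolated.
We then attach one cell per stratum, as in \cite{GS} and
\cite[Lemma~14.1]{AS}, using ordinary induction and excision.

Theorems~\ref{theo:pi1} and \ref{theo:Y} are deduced in \cite{GS} from $\cD_n$,
by means of explicit $2$-cells, loose ideals, a matching of permutations and a
sequence of collapses. Our substitute is the implication
\begin{equation}
\label{eq:key}
z\fa_jz^{-1}=-\fa_i\quad\Longrightarrow\quad
\exp(\theta\fa_i)\,z\exp(\theta\fa_j)=z ,
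\end{equation}
which lets a curve ending at $z$ grow a loop at each end. The idea of adding
arcs at both ends comes from \cite[Proposition~8.3]{SS}, which treats a
diagonal $z$ reversing all the $\fa_j$; see also the grafting of \cite{S}. The
new point is that a single $j$ suffices if curvatures may vanish, and that
$\cY_n$ consists exactly of the curves which visit the open Bruhat cell of such
a $z$. Theorem~\ref{theo:pi1} then follows by counting dimensions, with one
extra computation for $n=3$.

Besides the Bruhat decomposition and textbook homotopy theory, we use the
following general facts.
\begin{itemize}
\item[(T1)] Let $f:A\to B$ be continuous and let $(A_t)$, $(B_t)$ be open covers
with $f(A_t)\subseteq B_t$. If $f$ is a weak equivalence between all
corresponding finite intersections, then $f$ is a weak equivalence
\cite[Corollary~4K.2]{Hatcher}.
\item[(T2)] A closed $C^3$ submanifold of a separable metrizable Hilbert
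manifold has a tubular neighborhood \cite[IV.5]{Lang}.
\item[(T3)] Metrizable Hilbert manifolds \cite{Palais} and the spaces
$\Omega(z)$ \cite{Milnor} have the homotopy type of CW complexes. It therefore
suffices to produce weak equivalences.
\end{itemize}
Only two results about locally convex curves are quoted without proof. Theorem~3
of \cite{GS0} is used for the last sentence of Theorem~\ref{theo:CW}, and
Theorem~1 of \cite{SS} is used to pass to arbitrary endpoints in
Theorem~\ref{theo:pi1}.

Sections~\ref{sect:bruhat} and \ref{sect:strata} treat Bruhat cells and strata,
and Section~\ref{sect:CW} proves Theorem~\ref{theo:CW}.
Section~\ref{sect:parity} describes $\cY_n$ without itineraries.
Section~\ref{sect:weak} allows curvatures to vanish and
Section~\ref{sect:loops} creates loops. Theorems~\ref{theo:Y} and
\ref{theo:pi1} are proved in Sections~\ref{sect:Y} and \ref{sect:pi1}.

\section{Bruhat cells}
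\label{sect:bruhat}

Factor a path of matrices of positive determinant as $M=QR$, with $Q$ orthogonal
and $R$ upper triangular with positive diagonal. Then
\begin{equation}
\label{eq:QR}
Q^{-1}Q'=R\,(M^{-1}M')\,R^{-1}-R'R^{-1}.
\end{equation}
Thus $Q^{-1}Q'$ vanishes below the first subdiagonal if and only if $M^{-1}M'$
does, and in that case their subdiagonal entries differ by positive factors.

The group $N$ of upper triangular matrices with unit diagonal acts on
$\SO_{n+1}$: by definition, $u\cdot z$ is the orthogonal factor of $uz$. Since
$N$ is contractible, the action lifts to $G$. By the Bruhat decomposition, its
orbits are the components of the sets $\Bru_\rho$. Each is a submanifold
$\Bru_z\cong\RR^{\inv(\rho)}$ containing exactly one $z$ for which $\Pi(z)$ is a
signed permutation matrix. The points of $\Bru_e=\Quat_{n+1}$ are fixed. The
\emph{open cells} are the components of $\Bru_\eta$; they correspond to
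antidiagonal $z$, and $N$ acts freely on them.

Left multiplication by $\Quat_{n+1}$ normalizes this action. We call the
elements of $\Quat_{n+1}\ltimes N$ \emph{symmetries}. They act transitively on
each $\Bru_\rho$ and simply transitively on $\Bru_\eta$. By \eqref{eq:QR} they
multiply curvatures by positive functions, so they preserve local convexity as
well as letters.

Let $m_j(z)$ be the southwest $j\times j$ minor of $z$, with $m_0=m_{n+1}=1$.
The action of $N$ multiplies $m_j$ by a smooth positive factor, and $\Bru_\eta$
is the set where no $m_j$ vanishes. Put
\[ \mult_j(\sigma)=\sum_{k\le j}(k^\sigma-k)\ge0,\qquad 0\le j\le n+1. \]
The vector $\mult(\sigma)=(\mult_j(\sigma))_{1\le j\le n}$ determines $\sigma$;
in particular it is zero only for $\sigma=e$. We extend $\mult$ additively to
words and compare vectors entry by entry. The next lemma is
\cite[Theorem~4]{GS0}. It shows that itineraries are finite.

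\begin{lemma}
\label{lemma:mult}
If $\Gamma$ is locally convex and $\Gamma(t_0)\in\Bru_{\eta\sigma}$, then
$m_j\circ\Gamma$ vanishes at $t_0$ to order exactly $\mult_j(\sigma)$. If
$\Gamma(t_0)=1$, the leading Taylor coefficient is positive.
\end{lemma}

\begin{proof}
Acting by $N$, we may assume that $\Gamma=z\Gamma_1$, where $z$ is a signed
permutation and $\Gamma_1(t_0)=1$. In the standard basis $(e_B)$ of
$\bigwedge^j\RR^{n+1}$ we have
\[ m_j\circ\Gamma=\pm\langle\Gamma_1e_{B_0},e_{B_1}\rangle,\qquad
B_0=\{1,\dots,j\},\quad B_1=\{1^\sigma,\dots,j^\sigma\}, \]
with sign $+$ if $z=1$. Give $e_B$ the weight $\sum_{k\in B}k$. The two weights
above differ by $\mu=\mult_j(\sigma)\le j(n+1-j)\le r-1$. The operator
$K=\sum\kappa_k\fa_k$ and its derivatives change weights by $\pm1$. The part of
$K$ which raises weights replaces an index $k$ by $k+1$, with coefficient
$\kappa_k$. Now $\Gamma_1^{(d)}(t_0)$ is $K(t_0)^d$ plus products of fewer than
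$d$ factors $K^{(l)}(t_0)$. So the derivatives of
$\langle\Gamma_1e_{B_0},e_{B_1}\rangle$ of order less than $\mu$ vanish at
$t_0$. The one of order $\mu$ is a sum of positive terms, one for each way of
raising $B_0$ to $B_1$, and there is at least one way.
\end{proof}

We now use the triangular coordinates of \cite{GS0}, a form of P\'olya's
factorization of a disconjugate operator \cite{Polya}. Write an arc in an open
cell $\Bru_z$ as $\Gamma(t)=u(t)\cdot z$, with $z$ antidiagonal. Then
$L=z^{-1}uz$ is lower triangular with unit diagonal. By \eqref{eq:QR} with
$M=zL$, the arc is locally convex if and only if
\begin{equation}
\label{eq:beta}
L'=L\sum_j\beta_jE_{j+1,j},\qquad \beta_1,\dots,\beta_n>0 .
\end{equation}
We call $\beta[\Gamma]=(\beta_1,\dots,\beta_n)$ the \emph{invariant} of the arc,
since symmetries do not change it. Equation \eqref{eq:beta} is linear. Hence any
positive $\beta\in H^{r-1}$ on a compact interval, together with any initial
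point in $\Bru_\eta$, determines a unique arc, which stays in $\Bru_\eta$ and
depends continuously on these data. Two arcs with the same invariant differ by a
unique symmetry.

The following local statement replaces Theorems 1 and 4 of \cite{GS1}.

\begin{lemma}
\label{lemma:near}
Let $\Gamma:[0,1]\to G$ be locally convex, with letter $\sigma$ at $t_0$. Let
$J=[t_0-\epsilon,t_0+\epsilon]\cap[0,1]$ with $\epsilon>0$ small. For every
locally convex curve near enough to $\Gamma$, the word $v$ formed by its letters
in $J$ satisfies:
\begin{enumerate}
\item $\mult(v)\le\mult(\sigma)$, so that $v=(\sigma)$ if $\sigma$ occurs in $v$;
\item $v$ is not empty, provided $0<t_0<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\epsilon$ so small that, for each $j$, the derivative of $m_j\circ\Gamma$
of order $\mult_j(\sigma)$ has no zero in $J$. This is an open condition, since
$H^r\subset C^{r-1}$. Rolle's theorem and Lemma~\ref{lemma:mult} give the first
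item.

If the second item fails, there are curves $\Gamma_k\to\Gamma$ with
$\Gamma_k(J)\subset\Bru_\eta$. The two points $\Gamma(t_0\pm\epsilon)$ are in
$\Bru_\eta$ by the first item. So for large $k$ these points and the arcs
$\Gamma_k(J)$ lie in one open cell, and the coordinates $L_k(t_0\pm\epsilon)$
converge. By \eqref{eq:beta}, the entries of $L_k(t_0-\epsilon)^{-1}L_k(t)$ are
nonnegative and nondecreasing in $t\in J$. Hence $L_k(t_0)$ is bounded and
$\Gamma(t_0)\in\Bru_\eta$, a contradiction.
\end{proof}

Let $\Gamma\in\cL_n$ have itinerary $w=(\sigma_1,\dots,\sigma_\ell)$. Apply the
lemma to each letter, including the letters $\eta$ at $0$ and $1$. Every nearby
curve in $\cL_n$ then has an itinerary of the form
\begin{equation}
\label{eq:near}
v=v_1\cdots v_\ell,\qquad v_k\text{ not empty},\qquad
\mult(v_k)\le\mult(\sigma_k),
\end{equation}
and the letters of $v_k$ occur close to the time of $\sigma_k$.

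\section{Strata}
\label{sect:strata}

In this section we give a new proof of the following result, which is
\cite[Theorem~2]{GS1} for large $r$.

\begin{prop}
\label{prop:strata}
Each $\cL_n[w]$ is a nonempty contractible $C^{r-1}$ submanifold of $\cL_n$ of
codimension $\dim(w)$.
\end{prop}

We first prepare two tools. A curve with $\Gamma(0)=1$ is determined by its
curvatures, and a variation $\dot\kappa$ produces the variation
\begin{equation}
\label{eq:variation}
\dot\Gamma(t)\Gamma(t)^{-1}=\int_0^t\sum_j\dot\kappa_jA_j\,d\tau,\qquad
A_j=\Gamma\fa_j\Gamma^{-1}.
\end{equation}

\begin{lemma}
\label{lemma:span}
Let $\Gamma$ be absolutely continuous and satisfy \eqref{eq:convex}, with all
$\kappa_j>0$, almost everywhere on an interval $J$. Then the matrices $A_j(t)$,
for $t\in J$ and $1\le j\le n$, span $\so_{n+1}$.
\end{lemma}

\begin{proof}
Suppose $X_0\in\so_{n+1}$ is nonzero and orthogonal to all of them. The skew
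matrix $X=\Gamma^{-1}X_0\Gamma$ has zero subdiagonal on $J$, and
\[ X_{ij}'=\kappa_jX_{i,j+1}-\kappa_{j-1}X_{i,j-1}
-\kappa_{i-1}X_{i-1,j}+\kappa_iX_{i+1,j}, \]
where terms with indices out of range are omitted. Among the entries $X_{i+1,j}$
below the diagonal which are not identically zero on $J$, minimize first $i-j$
and then $j$. We have $i>j$, and every other entry in the equation vanishes
identically. So $\kappa_iX_{i+1,j}=0$, a contradiction.
\end{proof}

The locally convex curves starting at $1$ form, through $\kappa$, an open subset
of $H^{r-1}([0,1],\RR^n)$. For $0=t_0<t_1<\dots<t_{\ell+1}=1$, the map
$\Gamma\mapsto(\Gamma(t_1),\dots,\Gamma(t_{\ell+1}))$ is a submersion on this
set. Indeed, by \eqref{eq:variation} and the lemma, variations supported in
$(t_{k-1},t_k)$ move $\Gamma(t_k)$ in any direction and fix the earlier values.
In particular $\cL_n$ is a Hilbert manifold.

\medskip

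The second tool is \emph{splicing}. Take times $t_k$ as above and $\epsilon>0$
such that the intervals $J_k=[t_k-2\epsilon,t_k+2\epsilon]\cap[0,1]$ are
disjoint. Let $E\subset[0,1]$ be the set of times at distance at least
$\epsilon$ from every $t_k$. Fix smooth functions $\chi_k:[0,1]\to[0,1]$,
supported in $J_k$ and equal to $1$ on a neighborhood of
$\{|t-t_k|\le\epsilon\}$. Suppose we are given a function $b:E\to(0,\infty)^n$
of class $H^{r-1}$ and locally convex arcs $\delta_k:J_k\to G$ with
\[ \delta_k(J_k\cap E)\subset\Bru_\eta,\qquad
\delta_0(0)=\delta_{\ell+1}(1)=1 . \]
On $E$, set
\[ \beta=\sum_k\chi_k\,\beta[\delta_k]+\Big(1-\sum_k\chi_k\Big)b . \]
Follow $\delta_0$ until time $\epsilon$, and continue with the arc of invariant
$\beta$ until time $t_1-\epsilon$. Near its end this arc has the same invariant
as $\delta_1$, so it agrees there with $g\delta_1$ for a unique symmetry $g$.
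Follow $g\delta_1$ until time $t_1+\epsilon$, and repeat.

The resulting \emph{splice} belongs to $\cL_n$, depends continuously on $b$ and
the $\delta_k$, and has exactly the letters of the $\delta_k$. If
$\Gamma\in\cL_n$ has no letters in $E$, $b=\beta[\Gamma]$,
$\delta_0=\Gamma|_{J_0}$ and each $\delta_k$ is the image of $\Gamma|_{J_k}$
under a symmetry, then the splice is $\Gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:strata}]
Let $w=(\sigma_1,\dots,\sigma_\ell)$. Consider the set $Z$ of tuples
$(\Gamma,t_1,\dots,t_\ell)$ with $\Gamma\in\cL_n$, $0<t_1<\dots<t_\ell<1$ and
$\Gamma(t_k)\in\Bru_{\eta\sigma_k}$ for all $k$. Evaluation is a $C^{r-1}$
submersion, so $Z$ is a submanifold of $\cL_n\times\RR^\ell$ of codimension
$\sum\inv(\sigma_k)$.

We claim that $\Gamma'(t_k)$ is not tangent to $\Bru_{\eta\sigma_k}$. Acting by
$N$, we may assume that $\Gamma(t_k)=z$ with $ze_j=\pm e_{\pi(j)}$ for a
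permutation $\pi$. Tangency would mean that $\sum\kappa_j(t_k)\fa_j$ agrees
below the diagonal with $z^{-1}Xz$, for some strictly upper triangular $X$. Then
$X_{\pi(j+1),\pi(j)}\ne0$ for all $j$, so $\pi$ is decreasing and $\sigma_k=e$.
This proves the claim.

The projection $Z\to\cL_n$ is therefore an immersion of codimension $\dim(w)$.
By \eqref{eq:near}, the tuples with $\Gamma\in\cL_n[w]$ form an open subset of
$Z$, and on $\cL_n[w]$ the times $t_k$ are continuous functions of $\Gamma$. So
the projection embeds this open subset with image $\cL_n[w]$.

By (T3) it remains to show that $\cL_n[w]$ is nonempty and that every map
$f:\Ss^d\to\cL_n[w]$, $d\ge0$, is null-homotopic. The increasing diffeomorphisms
of $[0,1]$ form a convex set, so we may reparametrize and assume that each
$f(p)$ has its letters at the times $t_k=k/(\ell+1)$. Fix
$z_k\in\Bru_{\eta\sigma_k}$, with $z_0=z_{\ell+1}=1$. The orbit map
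$g\mapsto gz_k$ of the group of symmetries has a continuous section, because the
components of the orbit are contractible. Hence there are symmetries $g_k(p)$,
continuous in $p$ and with $g_0(p)=1$, such that the curve $g_k(p)f(p)$ has the
value $z_k$ at $t_k$. Let $\kappa^{k,p}$ be its curvatures.

For $s\in[0,1]$, let $\delta_k^{p,s}$ be the curve with value $z_k$ at $t_k$ and
curvatures $(1-s)\kappa^{k,p}+s\one$, where $\one=(1,\dots,1)$. By
Lemma~\ref{lemma:near} and compactness, there is $\epsilon>0$ such that no
$\delta_k^{p,s}$ has a letter in $0<|t-t_k|\le2\epsilon$. Splice these arcs with
\[ b=(1-s)\,\beta[f(p)]+s\one . \]
This is a homotopy in $\cL_n[w]$ which starts at $f$. For $s=1$ the data do not
involve $f$. So the homotopy ends at a constant map, and the same data show that
$\cL_n[w]$ is nonempty.
\end{proof}

\section{Construction of $\cD_n$}
\label{sect:CW}

We recall the partial order of \cite{GS}. Let
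$\acute a_j=\exp(\frac\pi2\fa_j)$. For a reduced word
$\sigma=a_{j_1}\cdots a_{j_k}$ put
$\hat\sigma=\acute a_{j_1}\cdots\acute a_{j_k}\acute a_{j_k}\cdots\acute a_{j_1}$,
and extend the hat multiplicatively to $\Word_n$. Then $v\sqsubseteq w$ means
that $v$ has a decomposition \eqref{eq:near} with $\hat v_k=\hat\sigma_k$ for
all $k$.

\begin{proof}[Proof of Theorem~\ref{theo:CW}]
Only finitely many words have a given value of $\sum_j\mult_j(w)$. List the
words as $w_1,w_2,\dots$ in increasing order of this sum, putting longer words
first in case of a tie. In \eqref{eq:near}, either $v$ precedes $w$ or $v=w$,
since a letter is determined by its multiplicities. So each set
$\Ideal_k=\{w_1,\dots,w_k\}$ is open. It follows that there is a smallest open
set $\Ideal(w_k)\subseteq\Ideal_k$ containing $w_k$. The set
$\Ideal^*(w_k)=\Ideal(w_k)\cap\Ideal_{k-1}$ is open too.

Suppose that $\cD_n[\Ideal_{k-1}]$ and $i$ have been built, so that each open
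$\Ideal\subseteq\Ideal_{k-1}$ gives a subcomplex and a weak equivalence
$\cD_n[\Ideal]\to\cL_n[\Ideal]$. Let $w=w_k$ and $d=\dim(w)$. The stratum
$\cL_n[w]$ is contractible and closed in $\cL_n[\Ideal(w)]$. By (T2) it has a
tubular neighborhood
\[ T\cong\cL_n[w]\times\RR^d,\qquad T\subseteq\cL_n[\Ideal(w)] . \]
Choose $\Gamma\in\cL_n[w]$ and set $i(x)=(\Gamma,x)$ for $x\in\DD^d$ with
$|x|\le\frac12$. By the inductive hypothesis and cellular approximation, the
restriction to $|x|=\frac12$ is homotopic in $\cL_n[\Ideal^*(w)]$ to $i\circ g$,
for some map $g$ from $\Ss^{d-1}$ to the $(d-1)$-skeleton of
$\cD_n[\Ideal^*(w)]$. Attach $c_w=\DD^d$ along $g$, and use the homotopy to
define $i$ for $\frac12\le|x|\le1$. For $d=0$ this just adds a vertex.

Let $\Ideal\subseteq\Ideal_k$ be open and contain $w$, and let
$\Ideal'=\Ideal\cap\Ideal_{k-1}$. Since $\Ideal\supseteq\Ideal(w)$, the set
$\cD_n[\Ideal]$ is a subcomplex. The map $i$ respects the open covers
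\[ \cD_n[\Ideal]=(\cD_n[\Ideal]\smallsetminus\{0\})\cup\{|x|<\tfrac12\},
\qquad \cL_n[\Ideal]=\cL_n[\Ideal']\cup T . \]
It is a weak equivalence between the first sets by induction, since
$\cD_n[\Ideal]\smallsetminus\{0\}$ deformation retracts to $\cD_n[\Ideal']$. It
is one between the second sets, and between the intersections, because
$\cL_n[w]$ is contractible. Now (T1) completes the inductive step.

An arbitrary open $\Ideal$ is the increasing union of the open sets
$\Ideal\cap\Ideal_k$. Compact subsets of $\cD_n[\Ideal]$ and of $\cL_n[\Ideal]$
lie in a finite stage, so $i$ is a weak equivalence between these spaces. By
(T3) it is a homotopy equivalence.

By \eqref{eq:near}, the words at least as long as $w$ form an open set. So the
interior of $c_v$ meets the closed cell $c_w$ only if $w$ is no longer than $v$.
There are finitely many such $w$, and hence $\cD_n$ is locally finite.

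Finally, \cite[Theorem~3]{GS0} says that at a letter $\sigma$ a locally convex
curve passes from an open cell $\Bru_z$ to $\Bru_{z\hat\sigma}$. In
\eqref{eq:near}, the nearby curve lies in the same open cells as $\Gamma$ at the
times $t_k\pm\epsilon$, where $t_k$ is the time of $\sigma_k$. Thus
$\hat v_k=\hat\sigma_k$ and $v\sqsubseteq w$, so lower sets are open.
\end{proof}

\section{Parity}
\label{sect:parity}

Consider the following union of open cells:
\[ V=\{z\in\Bru_\eta : m_{j-1}(z)\,m_{j+1}(z)<0
\text{ for some } j,\ 1\le j\le n\}. \]
If $z$ is antidiagonal, say $ze_j=d_je_{n+2-j}$, then
$m_j(z)=(-1)^{j(j-1)/2}d_1\cdots d_j$ and
\begin{equation}
\label{eq:sign}
z\fa_jz^{-1}=-d_jd_{j+1}\,\fa_{n+1-j}=m_{j-1}(z)\,m_{j+1}(z)\,\fa_{n+1-j}.
\end{equation}
So \eqref{eq:key} applies to the antidiagonal point of each cell of $V$. The set
$V$ is nonempty: take $d_1=d_2$ and use $d_3$ to adjust the determinant.

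\begin{lemma}
\label{lemma:V}
A curve $\Gamma\in\cL_n(1;q)$ belongs to $\cY_n$ if and only if it meets $V$.
This is always the case if $\Pi(q)\ne\pm I$.
\end{lemma}

\begin{proof}
At a letter $\sigma$, the product $m_{j-1}m_{j+1}$ vanishes along $\Gamma$ to
order
\begin{equation}
\label{eq:parity}
\mult_{j-1}(\sigma)+\mult_{j+1}(\sigma)\equiv j^\sigma+(j+1)^\sigma+1\pmod 2 .
\end{equation}
Thus $\sigma$ is parity alternating exactly when none of these products changes
sign. The letter $\eta$ is parity alternating, so by Lemma~\ref{lemma:mult} all
the products are positive just before and just after a passage through $1$.
Since $\Gamma(0)=1$, the first claim follows.

Let $\Pi(q)=\diag(q_1,\dots,q_{n+1})$. Just before $t=1$ the products are
positive along $q^{-1}\Gamma$, so along $\Gamma$ they have the signs
$q_{n+1-j}q_{n+2-j}$. This gives the second claim.
\end{proof}

\begin{lemma}
\label{lemma:small}
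A parity alternating $\sigma\ne e$ has $\inv(\sigma)\ge3$, unless $n=3$ and
$\sigma=a_1a_3$.
\end{lemma}

\begin{proof}
The displacements $j^\sigma-j$ must all have the same parity. If
$\inv(\sigma)\le2$, the nonzero ones are, up to order and a common sign,
$(1,-1)$, $(2,-1,-1)$ or $(1,-1,1,-1)$. As $n\ge2$, only the last case is
possible, and then $\sigma$ has no fixed points.
\end{proof}

\section{Weak curves}
\label{sect:weak}

A \emph{weak curve} is an absolutely continuous solution $\Gamma:[0,1]\to G$ of
\eqref{eq:convex} with $\Gamma(0)=1$ and integrable curvatures $\kappa_j\ge0$.
It is \emph{regular} if on some interval all the $\kappa_j$ are positive almost
everywhere. Let $\cW(A)$ and $\cR(A)$ be the spaces of weak and of regular
curves which end in $A\subseteq G$, with the $L^1$ topology on $\kappa$. The
solution of \eqref{eq:convex} depends smoothly, in the uniform norm, on
$\kappa\in L^1$, and \eqref{eq:variation} remains valid. By \eqref{eq:QR}, $N$
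acts continuously on weak curves and preserves regularity.

We move endpoints with the controllability Gramian, a standard device of control
theory. For $X\in\so_{n+1}$ let $\Gamma^X$ be the weak curve with curvatures
$\kappa_j\exp\langle X,A_j\rangle$, where $A_j=\Gamma\fa_j\Gamma^{-1}$. This
operation preserves regularity and local convexity, and is continuous in both
topologies. The map $X\mapsto\Gamma^X(1)$ is smooth, with derivative continuous
in $(\Gamma,X)$. By \eqref{eq:variation}, its derivative at $0$ is the symmetric
operator with quadratic form
\begin{equation}
\label{eq:gram}
X\longmapsto\int_0^1\sum_j\kappa_j\langle X,A_j\rangle^2\,dt .
\end{equation}
For regular $\Gamma$ this form is positive definite, by Lemma~\ref{lemma:span}.

For a continuous injection $A\to B$, a \emph{relative disk} is a continuous map
$\DD^k\to B$, $k\ge0$, which restricts to a continuous map $\Ss^{k-1}\to A$. It
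is \emph{trivial} if it can be deformed through relative disks to a continuous
map $\DD^k\to A$. The injection is a weak equivalence if and only if all
relative disks are trivial.

\begin{lemma}
\label{lemma:smooth}
If $\cO\subseteq\cR(z)$ is open, then $\cO\cap\cL_n(1;z)\to\cO$ is a weak
equivalence, where the domain has the $H^r$ topology.
\end{lemma}

\begin{proof}
Let $\kappa^p$, $p\in\DD^k$, be the curvatures of a relative disk. Fix a smooth
$\varphi\ge0$ with compact support in $(0,1)$ and integral $1$. For
$0\le s\le\frac12$, let $\Gamma_{p,s}$ have curvatures
\[ \kappa^{p,s}(t)=s\one+\int_0^1\kappa^p\big((1-s)t+sx\big)\,\varphi(x)\,dx . \]
This family is continuous in $L^1$ and starts at the given disk. It is positive
and continuous in $H^{r-1}$ both on $\DD^k\times(0,\frac12]$ and on
$\Ss^{k-1}\times[0,\frac12]$. By \eqref{eq:gram}, the implicit function theorem
and compactness, there are $s_0>0$ and a continuous $X(p,s)$, $0\le s\le s_0$,
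with $X(p,0)=0$ and $(\Gamma_{p,s})^{X(p,s)}(1)=z$. For small $s_0$ these curves
stay in $\cO$, and they show that the disk is trivial.
\end{proof}

\section{Loops}
\label{sect:loops}

For paths starting at $1$, let $\Gamma*\Delta$ be $\Gamma$ followed by
$\Gamma(1)\Delta$, each at double speed, and let
$\Gamma_{[a,b]}(t)=\Gamma(a)^{-1}\Gamma(a+(b-a)t)$. We write $\sim$ for homotopy
through weak curves with fixed endpoints. When the two sides involve a variable
curve $\Gamma$, the homotopy is continuous in $\Gamma$.

Reparametrization by a nondecreasing piecewise linear $\psi$ replaces $\kappa$
by $\psi'\,(\kappa\circ\psi)$. This does not increase $L^1$ distances, so
approximation by continuous $\kappa$ shows that it is jointly continuous in
$\kappa\in L^1$ and $\psi\in W^{1,1}$. Hence $\Gamma_{[a,b]}$ is continuous in
$(\Gamma,a,b)$, and $\Gamma\circ\psi\sim\Gamma$ when $\psi$ is onto. Up to
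$\sim$ we may thus ignore brackets and constant factors.

Let $\alpha_j^\theta$ be the weak curve $t\mapsto\exp(t\theta\fa_j)$, for
$\theta\ge0$. The curve $\alpha_j^{2\pi}$ ends at the central element $-1$, and
$\lambda_j=\alpha_j^{4\pi}$ is closed. We use two homotopies. First, a curve
$\lambda\in\cW(\pm1)$ slides along any $\Gamma$ through the curves
$\Gamma_{[0,s]}*\lambda*\Gamma_{[s,1]}$, so that
\begin{equation}
\label{eq:slide}
\lambda*\Gamma\sim\Gamma*\lambda .
\end{equation}
Second, if $z\fa_jz^{-1}=-\fa_i$, then \eqref{eq:key} lets $\theta$ grow from
$0$, so that
\begin{equation}
\label{eq:grow}
\Gamma\sim\alpha_i^\theta*\Gamma*\alpha_j^\theta,\qquad\Gamma\in\cW(z).
\end{equation}

\begin{lemma}
\label{lemma:lambda}
All the $\lambda_j$ lie in one path component $\Lambda$ of $\cW(1)$, which is
closed under concatenation.
\end{lemma}

\begin{proof}
Let $|i-j|=1$. Conjugation by $\exp(\pi\fa_i)$ takes $\fa_j$ to $-\fa_j$, so
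\[ \alpha_i^\pi\sim\alpha_j^{2\pi}*\alpha_i^\pi*\alpha_j^{2\pi}
\sim\lambda_j*\alpha_i^\pi . \]
Appending $\alpha_i^{3\pi}$ gives $\lambda_i\sim\lambda_j*\lambda_i$. Exchanging
$i$ and $j$ and using \eqref{eq:slide}, we get
$\lambda_i\sim\lambda_j*\lambda_i\sim\lambda_j$. Both claims follow.
\end{proof}

\begin{example}
For $n=2$, think of a frame moving on $\Ss^2$. The curve $\alpha_1^\pi$ follows
a meridian from pole to pole, and $\alpha_2^\theta$ turns on the spot. The first
homotopy in the proof rotates the meridian about the poles. It plays the role of
the relation $a\sim bab$ between itineraries in \cite{GS}.
\end{example}

\begin{lemma}
\label{lemma:xi}
The component $\Lambda$ contains a regular curve $\xi$ which meets $V$.
\end{lemma}

\begin{proof}
Rotations of adjacent coordinates generate $G$. So $G$ is covered by the images
of the countably many maps
\[ P(\theta)=\exp(\theta_1\fa_{j_1})\cdots\exp(\theta_k\fa_{j_k}),\qquad
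\theta\in(0,4\pi)^k . \]
By Sard's theorem, one of them is a submersion at a point $\theta^0$ with
$P(\theta^0)\in V$. The weak curves
\[ \Delta_\theta=\alpha_{j_1}^{\theta_1}*\dots*\alpha_{j_k}^{\theta_k},\qquad
\bar\Delta_\theta=\alpha_{j_k}^{4\pi-\theta_k}*\dots*\alpha_{j_1}^{4\pi-\theta_1} \]
end at $P(\theta)$ and $P(\theta)^{-1}$. Shrinking $\theta$ to $0$ shows that
$\Delta_\theta*\bar\Delta_\theta\in\Lambda$. Let $\zeta_s$ be the curve with
constant curvatures $s\one$. For small $s\ge0$ there is a continuous path
$\theta^s$, starting at $\theta^0$, with $\zeta_s(1)P(\theta^s)=P(\theta^0)$.
Take $\xi=\zeta_s*\Delta_{\theta^s}*\bar\Delta_{\theta^0}$ with $s>0$.
\end{proof}

Fix such a curve $\xi$ and write $\Sigma(\Gamma)=\xi*\Gamma$.

\begin{lemma}
\label{lemma:absorb}
We have $\Gamma\sim\Sigma(\Gamma)$ for $\Gamma\in\cW(V)$, by a homotopy under
which regular curves stay regular.
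\end{lemma}

\begin{proof}
We treat each open cell $\Bru_z\subseteq V$ separately, with $z$ antidiagonal.
By \eqref{eq:sign} we have $z\fa_jz^{-1}=-\fa_i$ for some $i,j$. For
$\Gamma\in\cW(z)$, \eqref{eq:grow}, \eqref{eq:slide} and
Lemma~\ref{lemma:lambda} give
\[ \Gamma\sim\lambda_i*\Gamma*\lambda_j\sim\lambda_i*\lambda_j*\Gamma
\sim\xi*\Gamma . \]
For $\Gamma\in\cW(\Bru_z)$ write $\Gamma(1)=u\cdot z$, where $u\in N$ depends
continuously on $\Gamma$. Applying the previous homotopy to $u^{-1}\cdot\Gamma$
and then contracting $N$ gives
\[ \Gamma\sim u\cdot\big(\xi*(u^{-1}\cdot\Gamma)\big)=(u\cdot\xi)*\Gamma
\sim\xi*\Gamma . \]
Every intermediate curve contains $\Gamma$, in at most two pieces, up to
reparametrization, left translation and the action of $N$. So regularity is
preserved.
\end{proof}

The next lemma is the add-loop construction of \cite{SS,S}. We include a proof,
which needs no curvature estimates.

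\begin{lemma}
\label{lemma:addloop}
If $f$ is a relative disk for $\cR(z)\to\Omega(z)$, then $\Sigma^\nu\circ f$ is
trivial for some $\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:gram} and the inverse function theorem, there are a neighborhood
$U$ of $1\in G$ and a continuous family $\xi_g\in\cR(g)$, $g\in U$, with
$\xi_1=\xi$. Choose $\nu$ so that, for every path $\omega$ in the image of $f$,
the pieces $\omega_k=\omega_{[(k-1)/\nu,\,k/\nu]}$ stay in $U$. Slide the copies
of $\xi$ along $\omega$, as in \eqref{eq:slide}, to deform $\Sigma^\nu(\omega)$
into
\[ (\xi*\omega_1)*\dots*(\xi*\omega_\nu). \]
Then deform the $k$-th factor through $\xi_{\omega_k(s)}*(\omega_k)_{[s,1]}$,
$0\le s\le1$, which keeps its endpoint. The final curve is regular and is a
continuous function of the points $\omega_k(1)$. On the boundary of the disk,
where $\omega\in\cR(z)$, the same formulas give a continuous homotopy in
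$\cR(z)$.
\end{proof}

\section{Proof of Theorem \ref{theo:Y}}
\label{sect:Y}

Fix $q\in\Quat_{n+1}$. For $0<t<1$ consider the open sets
\[ \cO_t=\{\Gamma\in\cR(q):\Gamma(t)\in V\},\qquad \cX=\bigcup_{0<t<1}\cO_t . \]
By Lemma~\ref{lemma:V} we have $\cX\cap\cL_n(1;q)=\cY_n(1;q)$. Since $\xi$ meets
$V$, the map $\Sigma$ takes all of $\cR(q)$ into $\cX$.

\begin{lemma}
\label{lemma:stable}
The map $\Sigma:\cX\to\cX$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $\Sigma_0(\Gamma)=1*\Gamma$, where $1$ is the constant curve, and write
$t'=(1+t)/2$. Both $\Sigma$ and $\Sigma_0$ take $\cO_t$ into $\cO_{t'}$. For a
nonempty finite set $F\subset(0,1)$ with least element $\tau$, consider them as
maps
\[ \bigcap_{t\in F}\cO_t\longrightarrow\bigcap_{t\in F}\cO_{t'} . \]
The curves $\Sigma(\Gamma)$ and $\Sigma_0(\Gamma)$ agree on $[\tau',1]$. On
$[0,\tau']$ they are reparametrizations of $\xi*\Gamma_{[0,\tau]}$ and of
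$\Gamma_{[0,\tau]}\in\cW(V)$. So the two maps are homotopic, by
Lemma~\ref{lemma:absorb}. Also, $\Sigma_0$ is homotopic to a homeomorphism,
namely the reparametrization which maps $[0,\tau']$ and $[\tau',1]$ affinely
onto $[0,\tau]$ and $[\tau,1]$.

By (T1), both $\Sigma$ and $\Sigma_0$ are weak equivalences from $\cX$ to
$\cX'=\bigcup_t\cO_{t'}$. The composite of $\Sigma_0$ with the inclusion
$\cX'\subseteq\cX$ is homotopic to the identity. So this inclusion is a weak
equivalence, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Y} and Corollary~\ref{coro:center}]
Let $f$ be a relative disk for $\cX\to\Omega(q)$. Apply
Lemma~\ref{lemma:addloop} and compose the resulting deformation with $\Sigma$.
This shows that $\Sigma^{\nu+1}\circ f$ is trivial for $\cX\to\Omega(q)$. But
$\Sigma$ is a weak equivalence of both $\cX$ and $\Omega(q)$, so it induces
bijections of relative homotopy sets. Hence $f$ is trivial, and
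$\cX\to\Omega(q)$ is a weak equivalence. By Lemma~\ref{lemma:smooth} and (T3),
the inclusion of the open set $\cY_n(1;q)$ in $\Omega(q)$ is a homotopy
equivalence.

By \eqref{eq:near}, the convex curves form an open and closed subset of $\cL_n$,
and the stratification is locally finite. So the strata of codimension $0$ have
dense union. By Lemma~\ref{lemma:small}, all of them except the convex one lie
in $\cY_n$. Thus the connected set $\cY_n(1;q)$ is dense in the set $\cC_q$ of
non convex curves in $\cL_n(1;q)$, which is therefore a component.

If $q$ is not central then $\Pi(q)\ne\pm I$, and $\cY_n(1;q)=\cL_n(1;q)$ by
Lemma~\ref{lemma:V}.
\end{proof}

\section{Simple connectivity}
\label{sect:pi1}

\begin{proof}[Proof of Theorem~\ref{theo:pi1}]
By left translation and \cite[Theorem~1]{SS}, each space $\cL_n(z_0;z_1)$ is
homotopy equivalent to $\cL_n(1;q)$ for some $q\in\Quat_{n+1}$. The convex
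component is a stratum, hence contractible, so we need only consider $\cC_q$.
The set $\cY_n(1;q)$ is simply connected by Theorem~\ref{theo:Y}, since
$\pi_1(G)=\pi_2(G)=0$.

Let $\cH$ be the stratum of the one-letter word $(a_1a_3)$ if $n=3$, and the
empty set otherwise. By \eqref{eq:near}, the only other itineraries near $\cH$
are
\begin{equation}
\label{eq:four}
(a_1),\quad(a_3),\quad(a_1,a_3),\quad(a_3,a_1).
\end{equation}
So $\cY_n\cup\cH$ is open. By Lemma~\ref{lemma:small} it contains every non
convex stratum of codimension at most $1$. Since the $1$-skeleton of a CW
complex carries its fundamental group, Theorem~\ref{theo:CW} shows that
\[ \pi_1\big((\cY_n\cup\cH)\cap\cC_q\big)\longrightarrow\pi_1(\cC_q) \]
is onto. We are done unless $n=3$ and $\cH\subset\cC_q$.

In that case take a tubular neighborhood $T\cong\cH\times\RR$ as in
Section~\ref{sect:CW}. Each side of $\cH$ in $T$ is connected, and so lies in
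just one of the open strata \eqref{eq:four}. The sets $T$ and $\cY_3(1;q)$ are
simply connected and their intersection has two components. By van Kampen's
theorem, $\pi_1(\cY_3(1;q)\cup\cH)$ is infinite cyclic, generated by any loop
which meets $\cH$ once and changes sides there. It suffices to find such a loop
which bounds a disk in $\cL_3$.

We use the section to the letter $a_1a_2a_3$ from \cite[Section~8]{GS}. For
$x\in\DD^2$ let
\[ y(t)=t^3+x_2t+x_1,\qquad \gamma(t)=(-t^2,\,t,\,1,\,y(t))^\top,\qquad |t|\le4 . \]
The matrix $(\gamma,\gamma',\gamma'',\gamma''')$ has determinant $12$ and
southwest minors $y$, $y'$, $-y''$, whose zeros lie in $|t|<2$. By
\eqref{eq:QR}, its orthogonal factor lifts to a locally convex arc. Rescale this
arc to $J_1$ and splice it between two fixed short arcs, with $b=\one$. We
obtain a map $\DD^2\to\cL_3$ whose itineraries are read from the zeros of $y$,
$y'$ and $y''$.

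By \eqref{eq:parity}, a parity alternating letter has $\mult_2$ even and
$\mult_1\equiv\mult_3\pmod2$. If $x_1\ne0$, the letter at $t=0$ has $\mult_1=0$
and $\mult_3=1$. If $x=(0,-1)$, then $y'$ has a simple zero. So the boundary
circle lies in $\cY_3$ except at $x=(0,1)$, where it meets $\cH$. Next to this
point the itinerary is $(a_1,a_3)$ for $x_1>0$ and $(a_3,a_1)$ for $x_1<0$. Thus
the circle changes sides, as required.
\end{proof}

\section{Final remarks}
\label{sect:final}

From Sections~\ref{sect:bruhat}--\ref{sect:CW}, the homotopy equivalence in
Theorem~\ref{theo:Y} uses only the action of $N$ and Lemmas~\ref{lemma:mult} and
\ref{lemma:span}. Its proof applies to any endpoint $z\in G$: the curves in
$\cL_n(1;z)$ which meet $V$ form a space homotopy equivalent to $\Omega(z)$. The
proof of Lemma~\ref{lemma:smooth} also works for curves of class $C^k$, $k\ge1$,
and recovers the known fact that the homotopy type of $\cL_n(1;z)$ is the same
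in all these classes.

We have not rederived the explicit glueing maps which \cite{GS} gives in
dimensions $1$ and $2$, nor the variant of Theorem~\ref{theo:Y} proved there for
$n=3$. The three theorems do not need them. For central $q$, our argument does
not determine how the strata outside $\cY_n$ affect the higher homotopy groups
of $\cL_n(1;q)$.

\end{document}
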